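# Strong Lyapunov functionals for conservation laws with rough nonlinear forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove pathwise well-posedness for scalar conservation laws on the circle with a source $g(x,u)\,d\mathbf w$ that is nonlinear in $u$ and driven by a geometric rough path of any Hölder regularity. For data of bounded variation, no convexity of the flux is needed, and the entropy solution is locally Lipschitz in the datum and in the path. If the flux has positive second derivative, all bounded data are admissible. In particular, the inviscid Burgers equation with nonlinear multiplicative Brownian or fractional noise generates a random dynamical system, which has a pullback attractor under damping. For bounded data and a general flux the answer is negative: for almost every Brownian path some datum has two entropy solutions, and the Itô solution map has no continuous version. The proof adapts the strong Lyapunov method of Duc and Jost, using the area functional of Bianchini and Bressan.

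## 1 Introduction

The well-posedness of the scalar balance law
$$u_t+A(u)_x=f(x,u),\qquad x\in\mathbb T=\mathbb R/\mathbb Z,\tag{1.1}$$
rests on a Lyapunov functional. By Kruzhkov's theorem [Kr], two bounded entropy solutions satisfy
$$\frac{d}{dt}\|u-\tilde u\|_1\le C\|u-\tilde u\|_1 .\tag{1.2}$$
The same functional serves for the Itô equation
$$du+A(u)_x\,dt=f(x,u)\,dt+g(x,u)\,dB,\tag{1.3}$$
because the stochastic integral added to (1.2) has mean zero. After the early work [HR], this led to the well-posedness theory of [FN, DV, CDK]. Its estimates hold in expectation and its null sets depend on the datum, so it does not provide a stochastic flow.

Nor does that argument apply to the pathwise equation
$$du+A(u)_x\,dt=f(x,u)\,dt+g(x,u)\,d\mathbf w,\tag{1.4}$$
where $\mathbf w$ is a rough path, such as the lift of a fractional Brownian motion. For smooth $w$, inequality (1.2) gives the stability constant $\exp(C\int(1+|\dot w|)dt)$, which diverges in the rough limit.

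Additive noise can be subtracted from the equation [EKMS, SS]. Friz and Gess [FG] solved the case of affine noise, in any dimension, by a flow transformation. There is also a pathwise theory for rough fluxes [LPS, DGHT]. For a source that is nonlinear in $u$, Lions, Perthame and Souganidis [LPS] pointed out the obstruction: the flow transformation does not preserve shocks. To our knowledge, it has remained open whether (1.4) is well posed for such sources, and whether (1.3) generates a random dynamical system, even for Burgers' equation. We answer both questions in one space dimension, under the following assumptions.

**(H$_A$)** $A$ and $f$ are smooth, and $a:=A'$ and $f$ grow at most linearly in $u$.

**(H$_g$)** $g\in C_b^\infty(\mathbb T\times\mathbb R,\mathbb R^d)$.

**(H$_w$)** $\mathbf w$ is a geometric $\alpha$-Hölder rough path over $\mathbb R^d$, for some $\alpha\in(0,1)$.

Our starting point is an idea of Duc and Jost [DJ] for rough ordinary differential equations. They apply the Doss–Sussmann transformation only on intervals where the flow of the noise stays $\lambda$-close to the identity. They then ask for a *strong* Lyapunov function, whose differential inequality survives every perturbation of the drift of size $\lambda$. The noise enters only through a fixed cost at each restart.

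To set this up for (1.4), let $\phi^{s,t}(x,\xi)$ solve $d\phi=g(x,\phi)\,d\mathbf w$ with $\phi^{s,s}=\mathrm{id}$, where $\mathrm{id}(x,\xi)=\xi$. Add the viscosity $\nu u_{xx}$, $0<\nu\le1$, and substitute $u=\phi(t,x,v)$ with $\phi(t)=\phi^{s,t}$. The equation becomes $\phi_\xi v_t=\nu u_{xx}-A(u)_x+f(x,u)$, that is,
$$v_t+b\,v_x=\nu v_{xx}+\nu\kappa\,v_x^2+F,\tag{1.5}$$
with coefficients evaluated at $(t,x,v)$ and given by
$$b=a(\phi)-2\nu\frac{\phi_{x\xi}}{\phi_\xi},\qquad \kappa=\frac{\phi_{\xi\xi}}{\phi_\xi},\qquad F=\frac{f(x,\phi)-a(\phi)\phi_x+\nu\phi_{xx}}{\phi_\xi}.$$
The term $\nu\kappa v_x^2$ is absent for affine $g$. In general it survives the limit $\nu\to0$ and corrects the shock speeds.

Our main observation is that, in the linearization of (1.5), this term leaves only one dangerous contribution, a Wronskian multiplied by $\nu\kappa$. That Wronskian is exactly what the area functional of Bianchini and Bressan [BB1, BB2] dissipates. Adding their functional to the $L^1$ norm therefore produces a strong Lyapunov functional (Theorem 1).

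We deduce existence, uniqueness and Lipschitz stability for data of bounded variation (Theorem 9), and well-posedness for all bounded data when $A''>0$ (Theorem 10). Theorems 11 and 12 give the random dynamical system and its attractor. Theorem 14 shows that bounded variation and strict convexity cannot both be dropped. Consequently the flow problem for bounded data and general fluxes has a negative answer in every dimension (Corollary 15). The case of data of bounded variation in several dimensions remains open.

## 2 Strong Lyapunov functionals

Subscripts denote derivatives, and $u(t)$ is a time slice. For a function $v$ on $\mathbb T$, we write $\phi(v)$ for $x\mapsto\phi(x,v(x))$. Differential inequalities in time are understood in integrated form.

### 2.1 The area functional

Given $c\in C(I;C^1(\mathbb T))$ on an interval $I$, put $\mathcal Lq=q_t+(cq)_x-\nu q_{xx}$. For two functions $p,z$, define
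$$W=pz_x-p_xz,\qquad Q=\frac12\iint_{\mathbb T^2}|p(x)z(y)-p(y)z(x)|\,dx\,dy\le\|p\|_1\|z\|_1 .$$

**Theorem 1.** *Let $p,z\in C^1(I;C^\infty(\mathbb T))$ satisfy*
$$\mathcal Lp=r_1,\qquad \mathcal Lz=\nu kW+r_2,$$
*where $k$ is any continuous function with $|k|\le\varepsilon$, and $\varepsilon\|p(t)\|_1\le1$ on $I$. Then $V:=\|z\|_1+\varepsilon Q$ satisfies*
$$\|z\|_1\le V\le(1+\varepsilon\|p\|_1)\|z\|_1,\qquad \dot V\le2\|r_2\|_1+\varepsilon\|r_1\|_1\|z\|_1 .\tag{2.1}$$

*Proof.* Let $\beta_\delta(y)=\sqrt{y^2+\delta^2}$. Multiply $\mathcal Lq$ by $\beta_\delta'(q)$ and integrate. The transport term equals $\int c_x\,(q\beta_\delta'(q)-\beta_\delta(q))\,dx=O(\delta)$, and the viscous term is nonnegative. Letting $\delta\to0$ gives
$$\frac d{dt}\|q\|_1\le\|\mathcal Lq\|_1 .\tag{2.2}$$

We next derive the inequality of [BB1] on the circle. The function $D(x,y)=p(x)z(y)-p(y)z(x)$ solves
$$D_t+(c(x)D)_x+(c(y)D)_y-\nu\Delta D=E,$$
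where $\frac12\|E\|_{L^1(\mathbb T^2)}\le\|\mathcal Lp\|_1\|z\|_1+\|p\|_1\|\mathcal Lz\|_1$. Repeat the computation above, but keep the viscous term $\nu\iint\beta_\delta''(D)(D_x^2+D_y^2)$.

On the diagonal, $D=0$ and $D_y=-D_x=W$. If $W(x)\neq0$, then $D(x,\cdot)$ is strictly monotone near $x$ and changes sign there. Since $\beta'_\delta\to\operatorname{sgn}$,
$$\liminf_{\delta\to0}\int\beta_\delta''(D)D_y^2\,dy\ge2|W(x)| .$$
The same holds for $D_x^2$ with the variables exchanged. Fatou's lemma yields
$$\dot Q\le-2\nu\|W\|_1+\|\mathcal Lp\|_1\|z\|_1+\|p\|_1\|\mathcal Lz\|_1 .\tag{2.3}$$
Combining (2.2), (2.3) and $\varepsilon\|p\|_1\le1$, we get
$$\dot V\le2\|\mathcal Lz\|_1-2\varepsilon\nu\|W\|_1+\varepsilon\|r_1\|_1\|z\|_1 .$$
Finally, $\|\mathcal Lz\|_1\le\varepsilon\nu\|W\|_1+\|r_2\|_1$. ∎

**Remark 2.** Inequality (2.1) is uniform over all perturbations $|k|\le\varepsilon$, which is the strong property of [DJ]. Kruzhkov's functional $\|z\|_1$ alone has no dissipation to absorb $\nu kW$ when $z$ has one sign.

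### 2.2 Estimates in one chart

Let $I=[s,s']$ have length at most one, and let $0<\lambda\le\frac14$. A *$\lambda$-chart* is a family $\phi(t)$, $t\in I$, such that $t\mapsto\phi(t)-\mathrm{id}$ is continuous in $C_b^\infty(\mathbb T\times\mathbb R)$, $\phi(s)=\mathrm{id}$, and $\|\phi(t)-\mathrm{id}\|_{C_b^3}\le\lambda$. The $\lambda$-charts form a convex set, and each satisfies
$$\tfrac34\le\phi_\xi\le\tfrac54,\qquad|\kappa|,\ |\kappa_x|,\ |\kappa_\xi|\le2\lambda .$$

Equation (1.5) makes sense in any chart and is a semilinear heat equation. For smooth data, the usual contraction argument gives a unique local solution, $C^1$ in time with values in $C^\infty(\mathbb T)$. It depends differentiably on parameters and continues as long as its $C^1(\mathbb T)$ norm is bounded.

Set $p=v_x$ and $c=b-\nu\kappa p$. Then $v_t+cp=\nu p_x+F$, and hence
$$\mathcal Lp=F_\xi p+F_x .\tag{2.4}$$
Here and below, subscripts on $b,\kappa,F$ denote partial derivatives of these coefficients, evaluated at $\xi=v$. The next lemma is proved in the Appendix.

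**Lemma 3.** *Let $v$ solve (1.5) in a $\lambda$-chart. There are constants $C_0$ and $L=L(R)$, independent of $\nu$ and of the chart, such that:*

*(i) $1+\|v(t)\|_\infty\le e^{C_0(t-s)}(1+\|v(s)\|_\infty)$;*

*(ii) if $|v|\le R$ with $R\ge1$, then $1+\|p(t)\|_1\le e^{L(t-s)}(1+\|p(s)\|_1)$;*

*(iii) if also $8\lambda R^2\le1$, then $\nu\|p(t)\|_\infty\le L(1+\nu\|p(s)\|_\infty)$.*

Introduce the convex sets
$$\mathcal D_\nu(R,M,K)=\{u\in C^\infty(\mathbb T):\ \|u\|_\infty\le R,\ \|u_x\|_1\le M,\ \nu\|u_x\|_\infty\le K\}.$$

**Proposition 4.** *There are $\lambda_0=\lambda_0(R,M)>0$ and $C=C(R,M,K)$ with the following property. Let $\phi^0,\phi^1$ be $\lambda$-charts on $I$ with $\lambda\le\lambda_0$, and put $\Delta=\sup_I\|\phi^1-\phi^0\|_{C^2_b}$. Then the corresponding solutions $v^0,v^1$ of (1.5) with data in $\mathcal D_\nu(R,M,K)$ exist on $I$, and*
$$\|v^1(t)-v^0(t)\|_1\le e^{C(t-s)}\Big[(1+2\lambda M)\|v^1(s)-v^0(s)\|_1+C(t-s)\Delta\Big].\tag{2.5}$$

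*Proof.* We use a homotopy, as in [BB2]. For $\theta\in[0,1]$, interpolate the charts and the data linearly, and let $v^\theta$ be the solution. Lemma 3(i),(ii) give $|v^\theta|\le R_1$ and $\|v^\theta_x\|_1\le M_1$, with $R_1,M_1\geq1$ depending only on $R,M$. Take $\lambda_0=\min\{1/(8R_1^2),1/(2M_1)\}$. By Lemma 3(iii), $\nu\|v^\theta_x\|_\infty\le C$, so every $v^\theta$ exists on $I$.

Let $p=v^\theta_x$ and $z=\partial_\theta v^\theta$. The total derivatives of $c$ are
$$\partial_xc=(b_\xi-\nu\kappa_\xi p)p+b_x-\nu\kappa_xp-\nu\kappa p_x,$$
$$\partial_\theta c=(b_\xi-\nu\kappa_\xi p)z+b_\theta-\nu\kappa_\theta p-\nu\kappa z_x .$$
Differentiating $v_t+cp=\nu p_x+F$ in $\theta$ gives $\mathcal Lz=z\,\partial_xc-p\,\partial_\theta c+F_\xi z+F_\theta$. The terms $(b_\xi-\nu\kappa_\xi p)pz$ cancel, leaving
$$\mathcal Lz=\nu\kappa W+r_2,\qquad r_2=(b_x-\nu\kappa_xp+F_\xi)z-(b_\theta-\nu\kappa_\theta p)p+F_\theta .$$

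Since $|b_\theta|+|\kappa_\theta|+|F_\theta|\le C\Delta$, we have $\|r_2\|_1\le C\|z\|_1+C\Delta$. By (2.4), $\|\mathcal Lp\|_1\le C$. Theorem 1 with $\varepsilon=2\lambda$ gives
$$\dot V\le CV+C\Delta,\qquad V(s)\le(1+2\lambda M)\|z(s)\|_1 .$$
Apply Gronwall's lemma and integrate over $\theta$. ∎

### 2.3 Concatenation

Let $S^\nu_{s,t}u(s)=\phi^{s,t}(v(t))$, where $v$ solves (1.5) for the flow $\phi^{s,\cdot}$ with $v(s)=u(s)$. Moving the base point from $s$ to $s'$ replaces $v$ by $\phi^{s,s'}(v)$, a time-independent change of variable. The chain rule therefore gives $S^\nu_{s',t}S^\nu_{s,s'}=S^\nu_{s,t}$.

From now on, fix $T$ and a bound $\Lambda$ for the norms of the rough paths on $[0,T]$. Constants may depend on both. The rough path metric is denoted by $\varrho_\alpha$, and $\tilde S^\nu$ refers to a second path $\tilde{\mathbf w}$.

**Proposition 5.** *For $0\le s\le t\le T$, the map $S^\nu_{s,t}$ is defined on $\mathcal D_\nu(R,M,K)$ and sends it into some $\mathcal D_\nu(R',M',K')$, where $R'$ does not depend on $M,K$. For $u,\tilde u\in\mathcal D_\nu(R,M,K)$,*
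$$\|S^\nu_{s,t}u-\tilde S^\nu_{s,t}\tilde u\|_1\le C\big(\|u-\tilde u\|_1+\varrho_\alpha(\mathbf w,\tilde{\mathbf w})\big),\tag{2.6}$$
$$\|S^\nu_{s,t}u-S^\nu_{s,t}\tilde u\|_1\le\big(1+C(t-s)^\alpha\big)\|u-\tilde u\|_1\quad\text{if }t-s\le h_0 .\tag{2.7}$$
*The constants $R',M',K',C,h_0$ are independent of $\nu,s,t$.*

*Proof.* By (5.1), the flow is a $\lambda$-chart with $\lambda=C_g\Lambda h^\alpha$ on every sufficiently short interval of length $h$. Returning from $v$ to $u=\phi(v)$ gives $|u|\le|v|+\lambda$ and $|u_x|\le(1+\lambda)|v_x|+\lambda$.

First cover $[s,T]$ by $N\le C(1+\Lambda)^{1/\alpha}$ intervals on which $\lambda\le\frac14$. As long as the solution exists, Lemma 3(i) gives
$$\|S^\nu_{s,t}u\|_\infty\le R':=e^{C_0T}(1+R+N),\tag{2.8}$$
and Lemma 3(ii) then gives $M'$.

Next take a finer grid, on which $\lambda\le\lambda_0(R',M')$. This grid does not depend on $K$ or $\nu$. Lemma 3(iii), applied on each of its intervals, gives $K'$ and hence existence up to time $T$. Iterating (2.5) along this grid, with $\Delta\le C\varrho_\alpha(\mathbf w,\tilde{\mathbf w})$ by (5.2), proves (2.6). A single application of (2.5) proves (2.7). ∎

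## 3 Pathwise solutions and pullback attractors

Let $\psi^{s,t}(x,\cdot)$ be the inverse of $\phi^{s,t}(x,\cdot)$. Following [LPS], we test the kinetic formulation against functions transported by the noise.

**Definition 6.** A bounded $u\in C([0,T];L^1(\mathbb T))$ is an *entropy solution* of (1.4) if there is a finite measure $m\ge0$ on $(0,T)\times\mathbb T\times[-R,R]$, for some $R$, with the following property. For every smooth $\chi(t,x,\xi)$ vanishing near $t=0$ and $t=T$, the function $\eta(t,x,\xi)=\chi(t,x,\psi^{0,t}(x,\xi))$ satisfies
$$\int_0^T\!\!\int_{\mathbb T}\Big[\chi_t\big(t,x,\psi^{0,t}(u)\big)+(f\eta_\xi)(t,x,u)+\int_0^{u}a(\xi)\,\eta_{x\xi}\,d\xi\Big]dx\,dt=\int\eta_{\xi\xi}\,dm .\tag{3.1}$$

For smooth $w$, this is the usual kinetic formulation [LPT]. Since $\psi^{s,t}=\phi^{0,s}\circ\psi^{0,t}$, identity (3.1) also holds on $(s,T)$ with $\psi^{s,t}$ in place of $\psi^{0,t}$.

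Let $S^0_t$ be the Kruzhkov semigroup of (1.1), and let $m(s,t)$ be the mass of $m$ over the time interval $(s,t)$. Two auxiliary results are proved in the Appendix.

**Lemma 7.** *Suppose entropy solutions $u^n$ for the same $\mathbf w$ converge in $C([0,T];L^1)$, with $|u^n|\le R$ and measures supported in $|\xi|\le R$. Then the limit is an entropy solution.*

**Lemma 8.** *Let $u$ be an entropy solution with $\sup_t\mathrm{TV}(u(t))<\infty$. There is a constant $C$ such that, for small $t-s$,*
$$\|\psi^{s,t}(u(t))-S^0_{t-s}u(s)\|_1\le C(t-s)^\alpha\big(t-s+m(s,t)\big).$$

Write $J_\nu$ for convolution with a smooth probability kernel of width $\nu$. Our main result is the following.

**Theorem 9.** *Assume (H$_A$), (H$_g$), (H$_w$). For each $u_0\in BV(\mathbb T)$ there is exactly one entropy solution with $u(0)=u_0$ and $\sup_t\mathrm{TV}(u(t))<\infty$. It is given by*
$$u(t)=S_{0,t}u_0:=\lim_{\nu\to0}S^\nu_{0,t}J_\nu u_0 .$$
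*The solution maps satisfy $S_{s',t}S_{s,s'}=S_{s,t}$ and map bounded subsets of $BV$ to bounded subsets, uniformly in $s,t$. On such sets,*
$$\|S_{s,t}u_0-\tilde S_{s,t}\tilde u_0\|_1\le C\big(\|u_0-\tilde u_0\|_1+\varrho_\alpha(\mathbf w,\tilde{\mathbf w})\big),\tag{3.2}$$
*and (2.7), (2.8) hold for $S$. For smooth $w$, $u$ is the Kruzhkov solution. In general, it is the limit of the Kruzhkov solutions along any smooth approximations converging to $\mathbf w$ in $\varrho_\alpha$.*

*Proof.* **Step 1: existence.** The data $J_\nu u_0$ lie in $\mathcal D_\nu(R,M,K)$ with fixed $R,M,K$. Let $u^\nu(t)=S^\nu_{0,t}J_\nu u_0$. In each chart, $v_t=\nu p_x-cp+F$, so $|\int v_t\zeta\,dx|\le C\|\zeta\|_{C^1}$. Together with the bound on the variation, mollification gives $\|v(t)-v(t')\|_1\le C|t-t'|^{1/2}$. By Helly and Arzelà–Ascoli, a subsequence of $u^\nu$ converges in $C([0,T];L^1)$.

Now compute $\frac d{dt}\int\chi(t,x,\psi^{0,t}(u^\nu))\,dx$ and integrate by parts. This gives (3.1) for $u^\nu$, with
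$$m^\nu=\nu(u^\nu_x)^2\,\delta_{u^\nu}(d\xi)\,dx\,dt$$
and an additional term $\nu\iint\eta_{x\xi}u^\nu_x=O(\nu)$ on the right. The mass of $m^\nu$ is at most $TK'M'$. Along a further subsequence we obtain (3.1) for the limit.

**Step 2: uniqueness.** We use a telescoping argument in the manner of [Br]. Let $u$ be any entropy solution with bounded variation uniformly in time. Fix $t$, and set $h=t/n$ and $t_k=kh$. All $J_\nu u(t_k)$ lie in one class $\mathcal D_\nu(R,M,K)$, independent of $n$. Proposition 5, used also for the class $\mathcal D_\nu(R',M',K')$, gives
$$\|S^\nu_{0,t}J_\nu u_0-J_\nu u(t)\|_1\le C\sum_{k<n}\|S^\nu_{t_k,t_{k+1}}J_\nu u(t_k)-J_\nu u(t_{k+1})\|_1,$$
with $C$ independent of $n$ and $\nu$.

For the $k$-th term, apply Proposition 4 to the charts $\phi^{t_k,\cdot}$ and $\mathrm{id}$, with the common datum $J_\nu u(t_k)$. The two solutions of (1.5) differ by at most $Ch^{1+\alpha}$ at time $t_{k+1}$. The second converges to $S^0_hu(t_k)$ as $\nu\to0$, by [Kr]. With Lemma 8, we obtain
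$$\limsup_{\nu\to0}\|S^\nu_{0,t}J_\nu u_0-u(t)\|_1\le Ch^\alpha\sum_{k<n}\big(h+m(t_k,t_{k+1})\big)\le Ch^\alpha\big(T+m(0,T)\big).$$
Letting $n\to\infty$ shows that $u(t)=\lim_{\nu\to0}S^\nu_{0,t}J_\nu u_0$. This proves uniqueness and convergence of the whole family.

**Step 3: conclusion.** The flow property follows from uniqueness, and the estimates pass to the limit from Proposition 5. For smooth $w$, $u^\nu$ is the classical viscous approximation, whose limit is the Kruzhkov solution. The last assertion follows from (3.2). ∎

By the last assertion, $S$ inherits Kruzhkov's finite speed of propagation. The speed is at most the maximum of $|a|$ over the range allowed by (2.8).

### 3.1 Convex fluxes

**Theorem 10.** *Assume in addition that $A''>0$. For each $u_0\in L^\infty(\mathbb T)$ there is exactly one entropy solution with $u(0)=u_0$ whose variation is locally bounded on $(0,T]$. For data bounded by $R$ and a fixed path $\mathbf w$,*
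$$u_x(t)\le\frac Ct,\qquad\|u(t)-\tilde u(t)\|_1\le C\|u_0-\tilde u_0\|_1,\tag{3.3}$$
*where $C$ depends on the data only through $R$. The solution depends continuously on $\mathbf w$, and the flow property holds.*

*Proof.* In Steps 1 and 2 the data have bounded variation, but no constant depends on that variation.

**Step 1: the one-sided bound.** Solve (1.5) in a $\frac14$-chart starting at time $s$, with datum $J_\nu\bar u$ for a fixed smooth $\bar u$ bounded by $R'$. For small $\nu$ we have $b_\xi\ge3\gamma$ on the range of $v$, where $\gamma>0$ depends only on $R'$. By (2.4), the maximum $P(t)\ge0$ of $p(t,\cdot)$ satisfies
$$\dot P\le-3\gamma P^2+\tfrac12\nu(1+P)P^2+L(1+P).$$
As long as $\nu(1+P)\le2\gamma$, this gives $\dot P\le-\gamma P^2$ whenever $P\ge P_*(R')$. Hence $P\le\max\{P(s),P_*\}$, so the proviso holds throughout for small $\nu$. It follows that
$$P(t)\le\max\Big\{P_*,\frac1{\gamma(t-s)}\Big\}.$$
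Let $\nu\to0$, and then let $\bar u$ run through mollifications of $u(s)$, using (3.2). Taking $s=\max\{0,t-h\}$, with $h$ the length of the chart, proves the first bound in (3.3). Consequently the variation of $u(t)$ on an arc of length $\ell$ is at most $2C\ell/t+2R'$.

**Step 2: stability on $[t,2t]$.** Let $t$ be small. Divide $\mathbb T$ into consecutive arcs $I_1,\dots,I_n$ with lengths in $[t,2t]$. Let $u^j$ equal $\tilde u(t)$ on $I_1\cup\dots\cup I_j$ and $u(t)$ elsewhere. Then $u^j-u^{j-1}$ is supported in $I_j$, and
$$\sum_j\|u^j-u^{j-1}\|_1=\|u(t)-\tilde u(t)\|_1 .$$

Let $c_*$ be the speed of propagation for data bounded by $R'$. Replace $u^j$ and $u^{j-1}$ by zero outside the $2c_*t$-neighbourhood of $I_j$. This does not change $S_{t,2t}u^j-S_{t,2t}u^{j-1}$. Indeed, before and after truncation this difference is supported in the $c_*t$-neighbourhood of $I_j$, where neither solution is affected.

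By Step 1, the truncated data have variation bounded independently of $t$ and $j$. Applying (2.7) to them and summing over $j$, we find $t_0>0$ such that
$$\|u(2t)-\tilde u(2t)\|_1\le(1+Ct^\alpha)\|u(t)-\tilde u(t)\|_1\qquad(t\le t_0).$$
The product $\prod_k\big(1+C(2^{-k}t)^\alpha\big)$ converges, and both solutions are continuous at time zero. This proves the second bound in (3.3) for $t\le t_0$. For later times use (3.2), since Step 1 bounds the variations at time $t_0$. The same estimate holds for every starting time.

**Step 3: bounded data.** By (3.3), the solutions with data $J_\epsilon u_0$ converge in $C([0,T];L^1)$. The limit $S_{0,t}u_0$ is an entropy solution by Lemma 7. It inherits (3.3) and the flow property. It is continuous in $\mathbf w$ by (3.2), because the approximation is uniform for paths of norm at most $\Lambda$.

If $u$ is another solution in the stated class, Theorem 9 gives $u(t)=S_{s,t}u(s)$ for $s>0$. Thus
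$$\|u(t)-S_{0,t}u_0\|_1\le C\|u(s)-S_{0,s}u_0\|_1\to0\qquad(s\to0).\qquad∎$$

### 3.2 Random dynamical systems

Let $\mathbf w(\omega)$ be a rough path cocycle over a metric dynamical system $\theta$, as in Appendix 5.1. Put $\varphi(t,\omega)=S_{0,t}$ for the path $\mathbf w(\omega)$.

**Theorem 11.** *(i) The map $\varphi$ is a measurable cocycle on $BV(\mathbb T)$, and on $L^\infty(\mathbb T)$ if $A''>0$. Each $\varphi(t,\omega)$ is Lipschitz for the $L^1$ distance on bounded subsets of the respective space.*

*(ii) Let $\mathbf w$ be the Stratonovich lift of a Brownian motion $B$, let the drift in (1.4) be $-\frac12g\cdot g_\xi$, and let $A''$ have polynomial growth. Then, for each admissible $u_0$, $\varphi(\cdot,\omega)u_0$ is a version of the kinetic solution [DV] of the Itô equation (1.3) with $f=0$.*

*Proof.* (i) The cocycle identity is the flow property. Measurability follows from joint continuity in $(t,\mathbf w,u_0)$ on balls, which are closed in $L^1$.

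(ii) Let $u_0\in BV$. The flow $\phi^{0,t}$ is the Stratonovich flow of $g$, and the solution $v$ of (1.5) is adapted and $C^1$ in time. By the Itô–Wentzell formula, $u^\nu=\phi^{0,t}(v)$ solves (1.3) with $f=0$ and the added term $\nu u^\nu_{xx}\,dt$. For smooth $\eta(t,x,\xi)$ vanishing at $t=T$, Itô's formula gives
$$\begin{aligned}\int\eta_{\xi\xi}\,dm^\nu={}&\int\eta(0,x,u^\nu(0))\,dx+\iint\Big[\eta_t+\tfrac12|g|^2\eta_{\xi\xi}+\int_0^{u^\nu}a\,\eta_{x\xi}\,d\xi\Big]dx\,dt\\&+\iint\eta_\xi\,g\,dx\,dB+O(\nu).\end{aligned}$$

The right side converges in probability by Theorem 9. The masses and supports of $m^\nu$ are almost surely bounded uniformly in $\nu$. Hence $m^\nu$ converges weakly in probability, and the limit identity is the kinetic formulation of [DV].

The limits are adapted. By (2.8), $\sup_t\|u(t)\|_\infty$ has all moments, and Itô's formula for $\|u^\nu\|_2^2$ shows that the limit measure has integrable mass. Thus $u$ is a kinetic solution, and such solutions are unique [DV]. For bounded data and $A''>0$, approximate $u_0$, using (3.3) and the contraction $\mathbb E\|u(t)-\tilde u(t)\|_1\le\|u_0-\tilde u_0\|_1$ of [DV]. ∎

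Under damping, the supremum norm is a strong Lyapunov function in the original sense of [DJ].

**Theorem 12.** *Assume $A''>0$, $\mathbb E|||\mathbf w|||_{[0,1]}^{1/\alpha}<\infty$, and $\operatorname{sgn}(\xi)f(x,\xi)\le d_1-d_2|\xi|$ with $d_2>0$. Then $\varphi$ has an invariant random set $\mathcal A(\omega)$, compact in $L^1$ and bounded in $BV$, which pullback attracts in $L^1$ every bounded subset of $L^\infty$.*

*Proof.* By (H$_A$), there is a deterministic $\lambda>0$ such that $\operatorname{sgn}(\xi)F\le C-\frac{d_2}2|\xi|$ in every $\lambda$-chart. The maximum principle gives $\frac d{dt}\|v\|_\infty\le C-\frac{d_2}2\|v\|_\infty$, and each restart costs at most $\lambda$. Counting the charts by (5.1), we obtain
$$\|\varphi(t,\theta_{-t}\omega)u_0\|_\infty\le e^{-d_2t/2}\|u_0\|_\infty+R(\omega),$$
$$R(\omega)=C\sum_{k\ge0}e^{-d_2k/2}\big(1+|||\mathbf w(\omega)|||_{[-k-1,-k]}\big)^{1/\alpha}.$$
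The series has finite mean, and time shifts do not affect its convergence. So it converges on an invariant set of full measure.

The $L^\infty$ ball $\mathcal B(\omega)$ of radius $R(\omega)+1$ absorbs every bounded set. By (3.3), the $L^1$ closure $\mathcal K(\omega)$ of $\varphi(1,\theta_{-1}\omega)\mathcal B(\theta_{-1}\omega)$ is absorbing, bounded in $BV$, and compact in $L^1$. The omega-limit construction of [CF] now gives $\mathcal A\subset\mathcal K$. It uses continuity of the cocycle only on the sets $\mathcal K(\cdot)$, where Theorem 11 provides it. ∎

**Example 13** (Burgers' equation). For every $g$ satisfying (H$_g$) and every $H>\frac14$, the equation
$$du+\tfrac12(u^2)_x\,dt=-\gamma u\,dt+g(x,u)\,d\mathbf B^H$$
generates a random dynamical system on $L^\infty(\mathbb T)$. If $\gamma>0$, it has a pullback attractor for every noise intensity.

## 4 Non-uniqueness for bounded data

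Fix a smooth concave flux with $A(\xi)=2\xi$ for $\xi\le0$ and $A=1$ on $[1,\infty)$. Fix a smooth scalar $g=g(\xi)$ with $g=0$ on $(-\infty,1]$ and $g=1$ on $[2,\infty)$, and let $f=0$. Reflecting $x$ makes the flux convex, so the example also shows that mere convexity is insufficient in Theorem 10.

We let a shock run through infinitely many stripes, placed in resonance with the noise. A related resonance underlies Gassiat's example for reflected rough equations [Ga].

**Theorem 14.** *Let $H\in(0,1)$. For almost every path $w$ of a scalar fractional Brownian motion, and every $t_1>0$, there are a datum $u_0$ and step functions $u_0^{n,1},u_0^{n,2}$, all with values in $\{0,1,3\}$, such that:*

*(i) $u_0^{n,i}\to u_0$ in $L^1$ for $i=1,2$;*

*(ii) the solutions $S_{0,\cdot}u_0^{n,i}$ converge in $C([0,T];L^1)$, for every $T$, to entropy solutions $u^i$ with datum $u_0$;*

*(iii) $u^1(t)\ne u^2(t)$ for all $t\ge t_1$.*

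*Proof.* Fix $\alpha<H$, and choose $0<t_*\le\min\{t_1,\frac1{10}\}$ with $|w|<1$ on $[0,t_*]$. Put $\rho=1/(3+w)\in[\frac14,\frac12]$ on this interval. Identify $\mathbb T$ with $[-\frac14,\frac34)$.

**Step 1: explicit solutions.** Consider a step function that vanishes outside $(y,\frac12)$, where $|y|\le t_*$. Suppose it equals $3$ on finitely many intervals in $(y,t_*)$, called stripes, and $1$ elsewhere in $(y,\frac12)$. Up to time $t_*$, its solution is as follows.

- The values $0$ and $1$ stay constant, and the stripes take the value $3+w(t)$.
- The edges of the stripes are stationary contact discontinuities, because $A$ is constant on $[1,\infty)$.
- The jump at $\frac12$ opens into the Riemann solution of (1.1). It takes values in $[0,1]$ and stays in $[\frac12,\frac7{10}]$.
- The jump at $y$ is a shock with left state $0$, admissible because $A$ is concave. It moves right with speed $\rho(t)$ through the stripes and speed $1$ elsewhere.

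For smooth $w$ this is the Kruzhkov solution. The shock crosses finitely many stripes, so its position depends continuously on $w$. Theorem 9 therefore extends the description to our path.

**Step 2: the variation of the noise.** Choose an integer $\ell$ with $\ell(1-H)>H$. Divide $[2^{-n-1},2^{-n}]$ into $N_n=2^{\ell n}$ equal cells, and let $V_n$ be the sum of the positive parts of the increments of $w$ over them. Then $\mathbb EV_n=c\,2^{n(\ell(1-H)-H)}\to\infty$.

Increments $k$ cells apart have correlation $r(k)=O((1+k)^{2H-2})$. Gebelein's inequality bounds the correlation of their positive parts by $|r(k)|$. Hence $\operatorname{Var}V_n\le CN_n^{-\epsilon}(\mathbb EV_n)^2$ for some $\epsilon>0$. By Chebyshev and Borel–Cantelli, $V_n\to\infty$ almost surely.

**Step 3: two shocks.** Let $n_0$ be large. Call a cell in $(0,2^{-n_0}]$ *selected* if the increment of $w$ over it is positive. Let $X$ start at $X(0)=0$ and have speed $\rho$ on selected cells and speed $1$ otherwise. The images under $X$ of the selected cells are our stripes. Let $u_0$ equal $3$ on them, $1$ on the rest of $(0,\frac12)$, and $0$ elsewhere. Then $X$ obeys the shock law of Step 1.

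We construct a second trajectory backwards in time. Let it reach $X(\sigma)$ at time $\sigma+\delta(\sigma)$, and write $\delta_n=\delta(2^{-n})$. Choose $q\ge(\ell+1)/\alpha$ and start from $\delta_{n_0}=2^{-qn_0}$. Across an unselected cell the lag does not change.

Across a selected cell $[\sigma,\sigma']$, both trajectories traverse the same stripe with speed $\rho$. The lags $\delta=\delta(\sigma)$ and $\delta'=\delta(\sigma')$ therefore satisfy
$$\int_\sigma^{\sigma+\delta}\rho\,dt=\int_{\sigma'}^{\sigma'+\delta'}\rho\,dt .$$
In particular, $0<\delta\le2\delta'$. The mean value theorem and the Hölder continuity of $\log\rho$ give
$$\log\delta\le\log\delta'-\tfrac14\big(w(\sigma')-w(\sigma)\big)+C_w(\delta')^\alpha .\tag{4.1}$$

Take $n_0$ so large that $2^{-n_0}+\delta_{n_0}\le t_*$ and, for all $n\ge n_0$,
$$C_wN_n(e\,2^{-qn})^\alpha\le1,\qquad e^{1-V_n/4}\le2^{-q}.$$
Suppose $\delta_n\le2^{-qn}$. Applying (4.1) cell by cell shows that the lag at the grid points of $[2^{-n-1},2^{-n}]$ never exceeds $e\delta_n$, and that
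$$\delta_{n+1}\le e^{1-V_n/4}\delta_n\le2^{-q(n+1)} .$$
By induction, $\delta_n\le2^{-qn}$ for all $n\ge n_0$.

**Step 4: conclusion.** Put $x_n=X(2^{-n})$, $t_{n,1}=2^{-n}$ and $t_{n,2}=2^{-n}+\delta_n$. Let $u_0^{n,i}$ equal $u_0$ on $(x_n,\frac12)$, equal $1$ on $(x_n-t_{n,i},x_n)$, and vanish elsewhere. Then (i) holds.

By Step 1, the shock of $S_{0,\cdot}u_0^{n,i}$ reaches $x_n$ at time $t_{n,i}$ and then follows the $i$-th trajectory. For $n'>n$, the solutions with indices $(n,i)$ and $(n',i)$ thus coincide after time $t_{n,i}$. Before that time they differ only on an interval of length $O(2^{-n})$. Together with Lemma 7, this proves (ii).

At time $t_*$ both shocks have passed all the stripes and are a distance $\delta_{n_0}$ apart. The solutions now take values in $[0,1]$, where $g$ vanishes. From then on they solve (1.1) with $f=0$ and conserve their integrals. These integrals differ by $\delta_{n_0}>0$, which proves (iii). ∎

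**Corollary 15.** *For these coefficients and any $t>0$, every version of the solution map $u_0\mapsto u(t)$ of the Itô equation (1.3) is almost surely discontinuous in $L^1$ on $\{0\le u_0\le3\}$. The same holds on a torus of any dimension for the flux $(A,0,\dots,0)$.*

*Proof.* The correction $-\frac12gg'$ vanishes on $(-\infty,1]\cup[2,\infty)$, so Theorem 14 and its proof are unchanged when this drift is included. By Theorem 11(ii), any version agrees almost surely with $S_{0,t}$ on the countable set of step functions with rational jump points and values in $\{0,1,3\}$.

If the version were continuous, (3.2) would extend this agreement to all step functions with these values. That contradicts Theorem 14. In higher dimensions, use data depending only on the first coordinate. ∎

## 5 Appendix

### 5.1 Rough paths and the random setting

A geometric $\alpha$-Hölder rough path is a limit of the step-$\lfloor1/\alpha\rfloor$ signatures of smooth paths in the inhomogeneous Hölder metric $\varrho_\alpha$. Its homogeneous norm on an interval $I$ is denoted by $|||\mathbf w|||_I$.

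We use the following facts from [FV, Chapters 10–11], treating $x$ as a component with zero vector field. Under (H$_g$), the maps $\phi^{s,t}(x,\cdot)$ form a flow of increasing diffeomorphisms. Both $\phi^{s,t}-\mathrm{id}$ and $\psi^{s,t}-\mathrm{id}$ are continuous in $(s,t)$ with values in $C_b^\infty$. There is $C_g\geq1$ such that
$$\|\phi^{s,t}-\mathrm{id}\|_{C_b^3}\le C_g|||\mathbf w|||_{[s,t]}(t-s)^\alpha\quad\text{if }|||\mathbf w|||_{[s,t]}(t-s)^\alpha\le1.\tag{5.1}$$
For paths of norm at most $\Lambda$ on $[0,T]$,
$$\|\phi^{s,t}-\tilde\phi^{s,t}\|_{C_b^3}\le C(g,\Lambda,T)\,\varrho_\alpha(\mathbf w,\tilde{\mathbf w}).\tag{5.2}$$

A rough path cocycle is a measurable family with $\mathbf w_{s,t}(\theta_r\omega)=\mathbf w_{s+r,t+r}(\omega)$. Fractional Brownian motion with $H>\frac14$ defines one for $\frac14<\alpha<H$ [BRS], and its norms have all moments [FV, Chapter 15]. A scalar Hölder path has a canonical geometric lift for every smaller exponent.

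### 5.2 Proofs

*Proof of Lemma 3.* (i) At a spatial extremum, $v_x=0$ and $v_{xx}$ has the favourable sign. Moreover, $|F|\le C_0(1+|\xi|)$ by (H$_A$).

(ii) This follows from (2.2) and (2.4).

(iii) Let $L_1=L_1(R)\ge1$ bound $b$, $F$ and their first derivatives in $(x,\xi)$ for $|\xi|\le R$. Put $\Gamma(\xi)=K(2R^2-\xi^2)$, where $KR^2>\nu\|p(s)\|_\infty$. Suppose that, for a sign $\sigma=\pm1$, the function $Z=\sigma\nu p-\Gamma(v)$ reaches zero for the first time at some point.

At that point $\sigma\nu p=\Gamma$, $\sigma\nu p_x=\Gamma'p$, and $Z_t+bZ_x-\nu Z_{xx}\ge0$. Equations (1.5) and (2.4) show that the last expression equals
$$\nu p^2\big[\Gamma''+\kappa\Gamma'+\kappa_\xi\Gamma-\sigma b_\xi+\sigma\nu\kappa_x\big]+(F_\xi-b_x)\Gamma+\sigma\nu F_x-\Gamma'F .$$
The bracket is at most $-2K+8\lambda KR^2+L_1+1$, which is at most $-K/2$ for $K\ge4L_1$. Also $\nu p^2=\Gamma^2/\nu\ge K^2R^4$, while the remaining terms are at most $7L_1KR^2$. The expression is therefore negative when $K\ge4L_1$, a contradiction. Hence $\nu|p|\le2KR^2$ for every admissible $K$, which gives (iii). ∎

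*Proof of Lemma 7.* On the interval of a $\frac14$-chart, take $\chi=\vartheta(t)e^\xi$ with $0\le\vartheta\le1$ and $\|\vartheta'\|_1\le2$. Then
$$\eta_{\xi\xi}=\vartheta e^{\psi}\,\frac{1-\kappa}{\phi_\xi^2}\ge c(R)\,\vartheta\quad\text{for }|\xi|\le R .$$
The left side of (3.1) is bounded in terms of $R$. Finitely many such open intervals cover $(0,T)$, so the masses of the measures $m^n$ are bounded. Pass to the limit in (3.1) along a weakly-$*$ convergent subsequence. ∎

*Proof of Lemma 8.* Put $v(r)=\psi^{s,r}(u(r))$ and $\lambda=C_g\Lambda(t-s)^\alpha\le\frac14$. Use (3.1) on $(s,t)$ with $\chi=\zeta(r,x)\beta(\xi-k)$. Here $\zeta\ge0$, $k\in\mathbb R$, and $\beta$ is smooth, even and convex with $|\beta'|\le1$. Then
$$\eta_{\xi\xi}\ge-C\lambda\zeta,\qquad f\eta_\xi=\zeta\beta'(v-k)f(x,v)+O(\lambda)\zeta .$$

Let $q(v)=\int_k^v\beta'(\xi-k)a(\xi)\,d\xi$. If $v(r)$ is smooth, then
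$$\begin{aligned}\int\!\!\int_0^ua\,\eta_{x\xi}\,d\xi\,dx&=-\int\zeta\beta'(v-k)\,a(u)\Big(v_x+\frac{\phi_x}{\phi_\xi}\Big)dx\\&=\int\zeta_x\,q(v)\,dx+O(\lambda)\int\zeta\,(1+|v_x|)\,dx .\end{aligned}$$
By mollification, the estimate between the outer expressions extends to $v(r)\in BV$, with $|v_x|$ the variation measure. Letting $\beta\to|\cdot|$, we obtain
$$\partial_r|v-k|+\partial_x\big[\operatorname{sgn}(v-k)(A(v)-A(k))\big]\le\operatorname{sgn}(v-k)f(x,v)+C\lambda\mu .$$
Here $\mu$ is the sum of $(dx+|v_x|)\,dr$ and the $(r,x)$-marginal of $m$.

Now apply Kruzhkov's doubling of variables to $v$ and $\bar v(r)=S^0_{r-s}u(s)$; compare [BP]. Since $\mu$ does not depend on $k$, the error term integrates against the doubled test function and converges to $C\lambda\int\zeta\,d\mu$. Thus
$$\|v(r)-\bar v(r)\|_1\le C\int_s^r\|v-\bar v\|_1\,dr'+C\lambda\,\mu\big((s,t)\times\mathbb T\big).$$
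The last mass is at most $C(t-s)+m(s,t)$, and Gronwall's lemma concludes the proof. ∎
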